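# No Mass Hierarchy inside the Graviton Tower: Recoiling D-branes and Warped Space-Times of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask whether a warped space-time can support a thin band of light Kaluza-Klein gravitons, separated from the rest of the tower, as was proposed for a recoiling D-brane. We solve the recoil geometry for any number of bulk dimensions and find that the proposed band contains no massive state. We then prove a general bound. In a smooth warped vacuum with finite Planck mass and bounded warp gradient which obeys the null energy condition, no gap in the spin-two mass spectrum exceeds $C(m_1+\sqrt{|\Lambda|})$. Here $m_1$ is the lowest Kaluza-Klein mass and $\Lambda$ is the four-dimensional cosmological constant. The constant $C$ depends neither on the number of extra dimensions nor on the warping. In particular, for $\Lambda=0$ a continuum which starts at the massless graviton contains every mass.

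## 1. Introduction

Warped extra dimensions allow gravity to look four-dimensional even when the bulk is not compact [1]. The price is a tower of massive Kaluza-Klein (KK) gravitons, whose spectrum governs the corrections to Newton's law. It is natural to ask whether the geometry can split this tower, leaving a light sector far below the remaining states. Arrays of branes which include negative tensions do produce bands [2] and anomalously light gravitons [3].

A dynamical mechanism was put forward by Leontaris and Mavromatos [4]. They argued that the quantum recoil of a D-brane induces a warp factor $1-\alpha^2z^2$. They further argued that this localizes a continuous band $0\le m<\sqrt2\,\alpha$, which adds a power-law term to Newton's potential. Their sequel [5] observed that the null energy condition holds inside the horizon $|z|=1/\alpha$, and discussed discrete spectra. The case of several bulk dimensions was left open in [4].

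General constraints on the tower came later. For unwarped, closed Ricci-flat spaces of special holonomy, Bonifacio and Hinterbichler [6] proved $m_{i+1}\le2m_i$. This allows the gaps to grow in proportion to the mass. De Luca, De Ponti, Mondino and Tomasiello obtained upper bounds on the masses in warped vacua [7,8,9]. Those bounds involve the maximum of the warp gradient, and they control individual masses rather than their spacings. The same authors showed that the energy condition is a curvature bound with *negative* effective dimension, and deduced lower bounds which do not involve the warping [10]. For non-compact spaces, the spectrum is known to fill the half-line under suitable non-negativity assumptions on the Bakry-Émery Ricci tensor [11,12]. The energy condition does not imply these assumptions: that tensor is negative in every anti-de Sitter (AdS) throat, by an amount which can be arbitrarily large compared with $m_1^2$.

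In this article we show that the energy condition nevertheless controls every gap. Let $\Sigma\subset[0,\infty)$ be the set of spin-two masses, discrete or continuous, and let $K=\max(0,-\Lambda)$. Under the assumptions listed in section 2, we shall prove that

$$
\operatorname{dist}(\kappa,\Sigma)\le C\,\big(m_1+\sqrt K\,\big)\qquad\text{for every }\kappa\ge0, \tag{1}
$$

where $C$ is an absolute constant. The linear dependence on $m_1$ is optimal.

The article is arranged as follows. Section 2 reviews the spin-two mass operator and the energy condition. In section 3 we solve the recoil geometry, which is singular at its horizon and so needs separate treatment. In section 4 we construct two opposing exponential waves in a general smooth bulk. In section 5 we combine them into an approximate KK mode of any prescribed mass, which proves (1). Section 6 contains our conclusions.

## 2. Spin-two fluctuations of warped space-times: a review

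Consider a vacuum of $(4+n)$-dimensional Einstein gravity,

$$
ds^2=e^{2A}\,\big(ds_4^2+ds_M^2\big),\qquad R^{(4)}_{\mu\nu}=\Lambda\,g^{(4)}_{\mu\nu},
$$

where $A$ is a function on the $n$-dimensional space $M$. All distances and derivatives on $M$ refer to $ds_M^2$. The spin-two masses are independent of the matter content and are determined by [13,14]

$$
-L\psi=m^2\psi,\qquad L=\Delta+(n+2)\nabla A\cdot\nabla . \tag{2}
$$

The operator acts in $L^2(M,\mu)$, with $d\mu=e^{(n+2)A}d\mathrm{vol}$. Areas and divergences will always include this weight. We assume the following:

- $M$ is smooth, connected, complete and without boundary, and $A$ is smooth with bounded gradient. The last condition is automatic for compact $M$, and the value of the bound will not enter (1).
- The four-dimensional Planck mass is finite, that is, $\mu(M)<\infty$.
- The null energy condition holds.

The constant function is then the massless graviton. We define $m_1\ge0$ as the bottom of the mass spectrum orthogonal to it. Thus $m_1=0$ if a continuum starts at zero.

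Contracting the higher-dimensional Ricci tensor with a null vector turns the energy condition into [7,10]

$$
\mathrm{Ric}_M-(n+2)\nabla^2A+(n+2)\,dA\otimes dA\ \ge\ -K\,g_M .
$$

We shall use it through Bochner's formula. For a smooth function $u$, that formula gives

$$
\Gamma_2(u)\equiv\tfrac12L|\nabla u|^2-\nabla u\cdot\nabla Lu\ \ge\ |\nabla^2u|^2-\frac{(Lu-\Delta u)^2}{n+2}-K|\nabla u|^2 .
$$

Let $\xi$ be any unit vector, and put $\sigma=\nabla^2u(\xi,\xi)$ and $\tau=\Delta u-\sigma$. The Cauchy-Schwarz inequality gives

$$
|\nabla^2u|^2\ge\sigma^2+\frac{\tau^2}{n-1},\qquad
\frac{(Lu-\sigma-\tau)^2}{n+2}\le\frac{(Lu-\sigma)^2}{3}+\frac{\tau^2}{n-1},
$$

where the $\tau$ terms are absent for $n=1$. The dimension therefore drops out:

$$
\Gamma_2(u)+K|\nabla u|^2\ \ge\ \sigma^2-\tfrac13(Lu-\sigma)^2\ \ge\ -\tfrac12(Lu)^2 . \tag{3}
$$

The negative term on the right reflects the negative effective dimension. It is the main obstacle in what follows.

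## 3. Recoil-Induced Kaluza-Klein Spectra

We first extend the metric of [4] to $n$ Dirichlet directions. The Liouville-dressed line element is

$$
-d\varphi^2+2\,\mathbf u\cdot dz\,d\varphi+dz^2+dX^2,\qquad \mathbf u_i=\tfrac12\epsilon\,\bar g_{Ii}X^I .
$$

Shift $\varphi\to\varphi+\mathbf u\cdot z$ and average over independent, centred couplings $\frac12\epsilon\bar g_{Ii}$ of variance $\alpha^2$. At fixed $\varphi$ this gives $(1-\alpha^2|z|^2)dX^2+(1+\alpha^2X^2)dz^2$. Following [4], we drop the term $\alpha^2X^2$ and continue to Lorentzian signature:

$$
ds^2=W\,\eta_{\mu\nu}dX^\mu dX^\nu+dz^2,\qquad W=1-\alpha^2|z|^2,\qquad |z|<1/\alpha .
$$

In units $\alpha=1$, equation (2) becomes

$$
-W^{-1}\partial_i\big(W^2\partial_i\psi\big)=-(1-|z|^2)\,\partial_i\partial_i\psi+4z_i\partial_i\psi=m^2\psi , \tag{4}
$$

with norm $\int W|\psi|^2d^nz$. Near the horizon the radial solutions behave as $W^0$ and $W^{-1}$. The second is not normalizable, so there is no freedom in the boundary condition.

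The operator in (4) is symmetric on polynomials. If $\mathcal Y_\ell$ is a spherical harmonic, it maps $|z|^{2k+\ell}\mathcal Y_\ell$ to itself multiplied by

$$
2k(2k+2\ell+n-2)+4(2k+\ell),
$$

plus a term of lower degree. Its eigenfunctions are therefore the orthogonal polynomials of the weight $W$, and these form a complete set. With $\nu=n/2$ and $\alpha$ restored,

$$
\psi_{k\ell}=|z|^\ell\,\mathcal Y_\ell\,P_k^{(1,\ell+\nu-1)}(2\alpha^2|z|^2-1),\qquad
m_{k\ell}^2=4\alpha^2\big[k(k+\ell+\nu+1)+\ell\big]. \tag{5}
$$

Three consequences follow.

- The lightest massive graviton has $m_1=2\alpha$ for every $n$. The range $0<m\le\sqrt2\,\alpha$ is empty.

- For $n=1$, where $\ell=0,1$, equation (4) is Gegenbauer's equation and $m^2=\alpha^2i(i+3)$ with $i=2k+\ell$. The variable $\lambda=W\psi$ of [4] obeys $-\lambda''=(2\alpha^2+m^2)\lambda/W$. The threshold $\sqrt2\,\alpha$ arose from giving $m^2$ the opposite sign here. However, the Euclidean on-shell condition $p^2=-m^2$ leads to the same sign as the Lorentzian one.

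- No gap exceeds $m_1$. For $n=1$ this follows from the concavity of $\sqrt{i(i+3)}$. For $n\ge2$ it follows from the masses $m_{0\ell}=2\alpha\sqrt\ell$ alone.

Only the modes with $\ell=0$ couple to the brane at $z=0$. We use $|P_k^{(1,\nu-1)}(-1)|=(\nu)_k/k!$ and

$$
\int_0^1t^{\nu-1}(1-t)\,P_k^{(1,\nu-1)}(2t-1)^2\,dt=\frac{k+1}{(2k+\nu+1)(k+\nu)} .
$$

Including the usual factor $4/3$ for massive gravitons, spin-two exchange between masses $M_1,M_2$ at distance $d$ gives

$$
V=-\frac{G_NM_1M_2}{d}\left[1+\frac43\sum_{k\ge1}\left(\frac{(\nu)_k}{k!}\right)^{2}\frac{(2k+\nu+1)(k+\nu)}{\nu(\nu+1)(k+1)}\,e^{-m_{k0}d}\right]. \tag{6}
$$

In five dimensions the leading relative correction is $\frac76e^{-\sqrt{10}\,\alpha d}$, which replaces the power law of [4]. Scalar exchange depends on the matter supporting the geometry and is not included.

## 4. Opposing Waves from a Light Graviton

We now return to the setting of section 2. Our goal is to find, for each large $\kappa$, a function $\Psi$ with $\|(L+\kappa^2)\Psi\|\le C\kappa\|\Psi\|$. An ordinary WKB wave is not enough, because nothing controls its caustics. We shall instead use two real solutions of $Lu=\kappa^2u$ which decay in opposite directions.

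Let $\delta$ be a small absolute constant, and choose the unit of mass so that

$$
2m_1<\delta,\qquad K\le\delta^2 . \tag{7}
$$

We take $\kappa\ge\kappa_0$, where $\kappa_0$ is a large absolute constant. The letters $C,c$ denote positive absolute constants, independent of $\delta$ and $\kappa$. The symbol $o(1)$ denotes a quantity of modulus at most $C(\sqrt\delta+1/\kappa)$. Differential inequalities for non-smooth functions are meant as distributions.

### A slab of nearly constant cross-section

Cheeger's inequality [15,10] states that the infimum of $\mathrm{Area}(\partial E)/\mu(E)$, over sets with $0<\mu(E)\le\mu(M)/2$, is at most $2m_1$. Hence one such set has $\mathrm{Area}(\partial E)<\delta\mu(E)$. Following Gromov's method of $\mu$-bubbles [16], consider

$$
\mathcal F(B)=\mathrm{Area}(\partial B)-\int_B\vartheta\,d\mu .
$$

For $\vartheta=\delta$ on $E$ and $\vartheta=-\delta$ elsewhere, we have $\mathcal F(E)<\min\{\mathcal F(\emptyset),\mathcal F(M)\}$. This remains true for a close smooth $L^1$ approximation with $|\vartheta|\le\delta$, which we now adopt.

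Since $\mu(M)<\infty$, compactness for sets of finite perimeter gives a minimizer $B$, which we take to be closed. It is non-trivial, so $J\equiv\mathrm{Area}(\partial B)>0$. By the regularity theory of such minimizers [17], $\partial B$ is smooth near every point touched by a ball from outside. Its weighted mean curvature there equals $\vartheta$.

Put $\rho=\operatorname{dist}(\cdot,B)$ and $S=\{0<\rho<8\}$. Up to a null set, $S$ is swept out by the normal geodesics from smooth points $p\in\partial B$. In these coordinates $d\mu=j(p,t)\,dt\,dp$, where $t=\rho$, $j(p,0)=1$, and $j=0$ past the cut point.

Along each ray $H=L\rho=\partial_t\ln j$. Applying (3) with $u=\rho$ and $\xi=\nabla\rho$ gives $\partial_tH\le H^2/3+K$. Since $H(0)\le\delta$, we get $H\le2\delta$ for $t<8$. The cut locus contributes negatively to $L\rho$, so

$$
L\rho\le2\delta\ \text{ on }S,\qquad \mu(S)\le8e^{16\delta}J . \tag{8}
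$$

Comparing $\mathcal F(B)$ with $\mathcal F(\{\rho\le t\})$ gives $\int j(p,t)\,dp\ge J-\delta\mu(S)$ for almost every $t<8$. Moreover $e^{-2\delta t}j$ is non-increasing in $t$. The function $j_*(p)=\inf_{t<8}j(p,t)\le1$ therefore obeys

$$
\int j_*\,dp\ge(1-C\delta)J . \tag{9}
$$

We have no lower bound on $L\rho$. As in [18], we therefore introduce the function $\chi$ which minimizes $\int_S|\nabla\chi|^2d\mu$ with the boundary values of $\rho$. It satisfies $L\chi=0$. Set $v=\rho-\chi$.

By (8), $\rho+2\delta\rho(8-\rho)$ is superharmonic, so it lies above $\chi$. Thus

$$
v\ge-32\delta .
$$

On almost every ray with $j_*>0$, $\chi$ rises from $0$ to $8$. Hence $\int_S|\nabla\chi|^2\ge8\int j_*\,dp$, and

$$
\tfrac12\int v(p,2)^2j_*\,dp\ \le\ \int_S|\nabla v|^2=\mu(S)-\int_S|\nabla\chi|^2\ \le\ C\delta J .
$$

By this inequality, (9) and Chebyshev's inequality, there is a compact set $\mathcal P\subset\partial B$ such that

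$$
\mathrm{Area}(\mathcal P)\ge J/2,\qquad j_*(p)\ge\tfrac12,\quad v(p,2)=o(1)\quad\text{for }p\in\mathcal P. \tag{10}
$$

### Sources for the waves

If $M$ is compact, set $\gamma=0$. Otherwise we need a confining term. Since $\nabla A$ is bounded, the weighted Laplacian comparison theorem [19] gives

$$
L\varrho\le n/\varrho+b \tag{11}
$$

for the distance $\varrho$ from any point, with a finite constant $b$ depending on the geometry. We fix a point and take $\gamma=\varepsilon\sqrt{1+\varrho^2}$. Here $\varepsilon>0$ is so small that $L\gamma\le\delta$ everywhere, and $\gamma\le\delta$ on the rays in $S$ from $\mathcal P$.

Define

$$
\begin{aligned}
G_+&=\rho-\tfrac32+\tfrac12(\rho-1)^2+\gamma,\\
G_-&=\tfrac32-\rho+\tfrac12(\rho-2)^2+3v+\gamma,\\
G_0&=\tfrac32-\rho+\tfrac14(\rho-2)^2+2v+\tfrac12\gamma ,
\end{aligned}\tag{12}
$$

each truncated from above at $3/2$. The last two then equal $3/2$ near $\partial S$, and we extend them by this value to all of $M$. All three are locally Lipschitz and equal $3/2$ outside a compact set.

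On substituting $v=\rho-\chi$, the terms linear in $\rho$ cancel. Truncation preserves a positive upper bound on $LG$, so (8) gives $LG\le\beta$. We may take $\beta=1.02$ for $G_\pm$ and $\beta=0.51$ for $G_0$. Also $G_\pm\ge-1-o(1)$ and $G_0\ge-\frac32-o(1)$. In all three cases, therefore,

$$
\beta\,\big(\tfrac32-\inf G\big)\le2.6 . \tag{13}
$$

For each $G$, let $f$ be the largest function satisfying

$$
f\le G,\qquad Lf\ge T\equiv\kappa\big(|\nabla f|^2-1\big). \tag{14}
$$

Equivalently, $u=e^{-\kappa f}$ solves the obstacle problem for $\kappa^2-L$ with obstacle $e^{-\kappa G}$. We call the three solutions $f_+$, $f_-$ and $f_0$. Constants satisfy the differential inequality, so $\inf G\le f\le3/2$.

The Lewy-Stampacchia inequality [20] states that

$$
0\le(\kappa^2-L)u\le\kappa\,e^{-\kappa G}\big[\beta-\kappa(|\nabla G|^2-1)\big]_+ . \tag{15}
$$

Consequently $f$ is locally in $W^{2,p}$ for all finite $p$, and in particular is $C^1$. Off the contact set $\{f=G\}$ it is smooth and obeys $Lf=T$.

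On the contact set $T\le\beta$. Otherwise $G-f\ge0$ would be strictly superharmonic near one of its zeros, contradicting the strong maximum principle. Equation (15) then gives $Lf\le\beta$ almost everywhere on that set.

Finally, $f=3/2$ outside a compact set. Indeed, by (11) the function $e^{-3\kappa/2}\cosh(\varepsilon'\varrho)$ is a supersolution of $\kappa^2-L$ for small $\varepsilon'$. If it is centred far enough away, it lies above the obstacle and hence above $u$. This completes our use of the bound on $\nabla A$.

### A gradient estimate

We claim that on all of $M$

$$
|\nabla f|^2\le1+15/\kappa,\qquad Lf\le15 . \tag{16}
$$

It suffices to show $T\le y(f)$, where

$$
y(f)=\frac{\beta}{1-\beta(f-\inf G)/2.8}.
$$

By (13), $\beta\le y\le15$. Also $y'=y^2/2.8$, so $y'-y^2/3>1/200$.

Suppose the claim fails. Then $(T-y)e^{-\kappa f}$ attains a positive maximum $\lambda$. With $\mathcal E=\lambda e^{\kappa f}$, the function $T-y-\mathcal E$ has a zero maximum at the same point. There $T>\beta$, so the point lies off the contact set.

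Introduce $\mathcal D=L/(2\kappa)-\nabla f\cdot\nabla$. Using $Lf=T$, and $T=y+\mathcal E$ at the maximum, one finds

$$
\mathcal DT=\Gamma_2(f),\qquad \mathcal D\mathcal E=-\tfrac12\kappa\mathcal E,\qquad
\mathcal Dy=-y'+O\big((1+\mathcal E)/\kappa\big).
$$

At the maximum, $2\kappa\,\nabla^2f\cdot\nabla f=\nabla T=(y'+\kappa\mathcal E)\nabla f$. For $\xi$ along $\nabla f$ this means $\sigma=\mathcal E/2+y'/(2\kappa)$. Inequality (3) then gives

$$
\Gamma_2(f)\ge\tfrac16\mathcal E^2-\tfrac13y\mathcal E-\tfrac13y^2-K-O\big((1+\mathcal E)/\kappa\big).
$$

But $\mathcal D(T-y-\mathcal E)\le0$ at a maximum, so

$$
y'-\tfrac13y^2+\big(\tfrac12\kappa-\tfrac13y\big)\mathcal E\ \le\ \delta^2+C(1+\mathcal E)/\kappa .
$$

This is impossible for small $\delta$ and large $\kappa$, which proves (16).

### The region where both waves are free

Suppose that $|F|\le2$, that $F$ obeys the bounds (16), and that $G\ge-F-o(1)$. Then $-(1-30/\kappa)F-o(1)$ satisfies (14), and so $f\ge-F-o(1)$.

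Apply this first to $G_0$, taking for $F$ the function

$$
g=\min\big\{\tfrac32,\ \rho-\tfrac32+\tfrac12(1-\rho)_+^2\big\}.
$$

Next apply it to $G_+\ge g$, with $F=f_0$. Finally use $G_-\ge G_0-o(1)$. The results are

$$
f_0\ge-g-o(1),\qquad f_+\ge-f_0-o(1),\qquad f_-\ge f_0-o(1). \tag{17}
$$

In particular $f_++f_-\ge-o(1)$ everywhere.

On the rays from $\mathcal P$, equations (10) and (12) give $f_+(p,1)\le-\frac12+o(1)$ and $f_-(p,2)\le-\frac12+o(1)$. The gradient estimate then bounds $f_\pm$ from above along the ray, while (17) bounds their sum from below. Together they yield

$$
f_\pm(p,t)=\pm\big(t-\tfrac32\big)+o(1),\qquad p\in\mathcal P,\quad1\le t\le2. \tag{18}
$$

Let $a=1/100$ and $U=\{|f_+|<a,\ |f_-|<a\}$. This open set has compact closure. It meets neither contact set, for the following reasons.

- At a contact point of $f_+$ in $U$, (17) gives
$$2a+o(1)\ge G_+-g=\tfrac12(\rho-1)_+^2+\gamma .$$
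Then $\rho\le1.21$, so $f_+=G_+<-0.2$, a contradiction.

- At a contact point of $f_-$ in $U$, (17) gives
$$2a+o(1)\ge G_--G_0\ge\tfrac14(\rho-2)^2+v+\tfrac12\gamma .$$
Then $|\rho-2|\le0.29$, so $f_-=G_-\le-0.21+6a+o(1)<-0.1$, again a contradiction.

Thus $f_\pm$ are smooth in $U$ and solve $Lf_\pm=\kappa(|\nabla f_\pm|^2-1)$ there.

We also need the volume bound

$$
\mu(U)\le CJ . \tag{19}
$$

On $B$ we have $f_-\ge1-o(1)$, so $U$ does not meet $B$. In view of (8), only the region $\rho\ge8$ remains.

Put $q=e^{-\kappa f_+}-e^{-3\kappa/2}$. This function has compact support and obeys $0\le q\le e^\kappa$. For $\rho>3$ we have $G_+=3/2$, so $(\kappa^2-L)q\le0$ wherever $q>0$ in that region. Let $\omega(\rho)$ equal $0$, $\rho-3$, $e^{\kappa(\rho-4)}$ and $e^{4\kappa}$ on $[0,3]$, $[3,4]$, $[4,8]$ and $[8,\infty)$ respectively. Testing against $q\omega^2$ gives $\int q^2(\kappa^2\omega^2-|\nabla\omega|^2)\,d\mu\le0$, and hence

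$$
\kappa^2e^{8\kappa}\int_{\rho\ge8}q^2\,d\mu\le e^{2\kappa}\mu(S).
$$

Since $q\ge e^{-\kappa}$ on $U$, (19) follows.

## 5. A Bound on All Gaps in the Graviton Tower

In $U$ write $f_\pm=s\pm h$. The equations for $f_\pm$ become

$$
Y\equiv Ls=\kappa\big(|\nabla s|^2+|\nabla h|^2-1\big),\qquad Z\equiv Lh=2\kappa\,\nabla s\cdot\nabla h . \tag{20}
$$

Put $Q=\kappa|\nabla s|^2$ and $N=15-Y$. The estimate (16) says that $Y\pm Z\le15$. Therefore

$$
|Z|\le N,\qquad 1-(N+Q)/\kappa\le|\nabla h|^2\le2 . \tag{21}
$$

The function $h$ will supply the phase of our mode, and $e^{-2\kappa s}$ its transverse profile.

To confine the mode along $h$, let $r(h)$ be the following odd function. It vanishes for $0\le h\le a/8$, then solves $r'=r^2/2+C_1$ until it reaches $\kappa/10$, and is constant afterwards. Solutions of this equation blow up at a finite distance. We may thus fix an absolute $C_1$ such that $\kappa/10$ is reached before $h=a/4$. Then

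$$
|r|\le\kappa/10,\qquad 0\le r'\le r^2/2+C_1 . \tag{22}
$$

Let $R(h)=\int_0^hr$. Let $\zeta=\zeta_0(f_+)\zeta_0(f_-)$, where $\zeta_0$ is a fixed smooth cutoff supported in $(-a,a)$ and equal to $1$ on $[-a/2,a/2]$. Our approximate mode is

$$
\Psi=\zeta\sqrt w\;e^{i\kappa h},\qquad w=e^{-4\kappa s-2R(h)} . \tag{23}
$$

It has compact support and a Lipschitz gradient, so it lies in the domain of $L$. We write $\langle\cdots\rangle$ for the average with respect to the normalized measure proportional to $|\Psi|^2d\mu$.

The idea of building approximate eigenfunctions from two real exponential solutions is due to Evans [21]. His probability density is their product, here $e^{-2\kappa s}$. We use the *square* of that product, which will compensate for the negative term in (3). Powers of the density play a related role in the entropy functionals of [10].

### The cutoff is negligible

Where $\zeta$ varies, $|s|+|h|\ge a/2$. Since $s\ge-o(1)$, either $s\ge a/8$ or $|h|\ge3a/8$. In both cases $w\le e^{-c\kappa}$.

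On the other hand, consider the segments $|t-\frac32|\le a/16$ of the rays from $\mathcal P$. By (10) they have measure at least $cJ$. By (18), on them $\zeta=1$ and $w\ge e^{-\kappa\,o(1)}$.

In $U$ we have $|\nabla f_\pm|\le2$ and $|Lf_\pm|\le\kappa$. By (19), every term below in which a derivative falls on $\zeta$ therefore contributes at most $C\kappa^4e^{-c\kappa/2}$ to an average. We write $\simeq$ for equality up to such terms.

### First moments

Equations (20) and (23) give

$$
\operatorname{div}(w\nabla s)=w\,(Y-4Q-rZ/\kappa),\qquad
\operatorname{div}(w\nabla h)=-w\,\big(Z+2r|\nabla h|^2\big). \tag{24}
$$

Let $\phi=1+|r|$. Integrating the divergence of $\zeta^2\phi\,w\nabla s$, and using (21) and (22), we get

$$
\langle\phi(N+4Q)\rangle\simeq\Big\langle15\phi-\frac{\phi\,rZ}{\kappa}+\frac{\phi'Z}{2\kappa}\Big\rangle\le15\langle\phi\rangle+\tfrac12\langle\phi N\rangle .
$$

Thus $\langle\phi(N+Q)\rangle\le C\langle\phi\rangle$. Similarly, the divergence of $\zeta^2r\,w\nabla h$ gives

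$$
\big\langle(2r^2-r')|\nabla h|^2\big\rangle\simeq-\langle rZ\rangle\le C\langle\phi\rangle .
$$

Now $2r^2-r'\ge\frac32r^2-C_1$, and $r^2|\nabla h|^2\ge r^2-|r|(N+Q)/10$. It follows that $\langle\phi^2\rangle\le C\langle\phi\rangle\le C\langle\phi^2\rangle^{1/2}$. Therefore

$$
\langle\phi^2\rangle+\langle\phi(N+Q)\rangle\le C . \tag{25}
$$

### Second moments

By (20),

$$
\Gamma_2(s)+\Gamma_2(h)=\frac{LY}{2\kappa}-\nabla s\cdot\nabla Y-\nabla h\cdot\nabla Z .
$$

We multiply by $\zeta^2w$ and integrate by parts. Using (24) and

$$
Lw=-4\kappa\operatorname{div}(w\nabla s)-2\operatorname{div}(rw\nabla h),
$$

we find

$$
\big\langle\Gamma_2(s)+\Gamma_2(h)+Y^2+Z^2\big\rangle\simeq
\Big\langle4QY+\frac{2rYZ}{\kappa}+\frac{2r^2-r'}{\kappa}\,Y|\nabla h|^2-2rZ|\nabla h|^2\Big\rangle . \tag{26}
$$

The terms $Y^2+Z^2$ on the left are what we gain by squaring the density.

On the right, $Q\ge0$ and the gradient estimate gives $4QY\le60Q$. The second term is at most $(Y^2+Z^2)/10$. The last two are at most $C\phi(1+N)$. By (25), the right-hand side is therefore at most $C+\frac1{10}\langle Y^2+Z^2\rangle$.

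On the left, let $\sigma=\nabla^2s(\xi,\xi)$, with $\xi$ along $\nabla s$ and arbitrary where $\nabla s=0$. Inequality (3) gives

$$
\Gamma_2(s)+Y^2\ge\tfrac23(\sigma^2+\sigma Y+Y^2)-C\ge\tfrac13(\sigma^2+Y^2)-C,\qquad
\Gamma_2(h)+Z^2\ge\tfrac12Z^2-C .
$$

Hence

$$
\langle\sigma^2+Y^2+Z^2\rangle\le C . \tag{27}
$$

Finally, $\nabla Q\cdot\nabla s=2Q\sigma$. The divergence of $\zeta^2Q\,w\nabla s$ thus gives

$$
4\langle Q^2\rangle\simeq\langle Q\,(Y+2\sigma-rZ/\kappa)\rangle .
$$

By the Cauchy-Schwarz inequality and (27),

$$
\langle Q^2\rangle\le C . \tag{28}
$$

### The mass of the mode

Differentiating (23) and using (20), we find, apart from terms with derivatives of $\zeta$,

$$
(L+\kappa^2)\Psi=\Big[-3\kappa Y+5\kappa Q-(i\kappa-r)Z+(r^2-r'-2i\kappa r)|\nabla h|^2\Big]\Psi .
$$

By (21) and (22), the bracket is at most $C\kappa\,(|Y|+|Z|+Q+\phi)$ in modulus. Equations (25), (27) and (28) now give

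$$
\|(L+\kappa^2)\Psi\|\le C\kappa\,\|\Psi\| .
$$

By the spectral theorem there is an $m\in\Sigma$ with $|m^2-\kappa^2|\le C\kappa$, and hence $|m-\kappa|\le C$. This holds for all $\kappa\ge\kappa_0$. For $\kappa<\kappa_0$, the massless graviton gives $\operatorname{dist}(\kappa,\Sigma)\le\kappa_0$.

The constants $\delta$ and $\kappa_0$ were chosen independently of the geometry. Moreover, any unit of mass larger than $(2m_1+\sqrt K)/\delta$ satisfies (7). Restoring the unit and letting it decrease to this value proves (1).

For flat or de Sitter four-dimensional space, where $K=0$, the consequences are as follows.

- If the spectrum is discrete, then $m_{i+1}-m_i\le2C\,m_1$ for every $i$. Consecutive ratios therefore obey $m_{i+1}/m_i\le1+2Cm_1/m_i$, and no group of light gravitons can be parametrically separated from the rest.

- If the spectrum consists of bands, every forbidden zone has width at most $2Cm_1$.

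- If KK masses accumulate at zero, then $m_1=0$. Since $\Sigma$ is closed, $\Sigma=[0,\infty)$. A band which includes the massless graviton has no upper edge.

On a flat circle every gap equals $m_1$, so (1) can be improved only in the value of $C$. The energy condition cannot be dropped, as the negative-tension model of [3] shows.

## 6. Conclusions

We have examined whether warping can create a hierarchy within the tower of KK gravitons. For the recoil geometry of [4], extended to any number of bulk dimensions, the spectrum is (5) and the spin-two potential is (6). The recoil parameter sets a mass gap $2\alpha$, and the spin-two corrections to Newton's law decay exponentially.

The absence of a thin band is not special to that metric. For smooth vacua satisfying the assumptions of section 2, the null energy condition forces every gap to be at most a universal multiple of $m_1+\sqrt K$. This holds at all mass levels, for discrete and continuous spectra, in any dimension and for arbitrarily strong warping. Within Einstein gravity, a larger gap therefore requires a violation of the energy condition or a departure from those geometric assumptions.

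Some limitations should be noted. Our constant $C$ is large and we have not evaluated it. For the lowest levels of a Ricci-flat compactification, the bound of [6] therefore remains numerically stronger. The proof does not cover singular sources or boundaries, and it constrains masses rather than couplings to a particular brane. Both the circle and the recoil geometry satisfy $m_{i+1}-m_i\le m_1$. Whether this sharp form holds in general for $\Lambda=0$ remains open.
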